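\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ta}{\mathcal{T}^+}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{mainthm}{Theorem \ref{theorem-main}}
\numberwithin{equation}{section}

\title[Knots in $L$-spaces and their complements]{A short proof that null-homologous knots in $L$-spaces are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gainullin proved that a null-homologous knot in an $L$-space is trivial if one of its surgeries has the same graded Heegaard Floer homology as the corresponding surgery on the unknot. He deduced that such knots are determined by their complements. We give a short proof of this theorem that uses neither the mapping cone formula nor the Casson--Walker invariant. We describe the surgery by a chain whose linking matrix is the Gram matrix of some integer vectors. Two elementary inequalities for this matrix then reduce the theorem to the case of a large integral slope.
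\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When can a non-trivial Dehn surgery on a knot give back the manifold in which the knot lies? This is the surgery form of the knot complement problem. A knot $K$ in a closed oriented 3--manifold $Y$ is \emph{determined by its complement} if every knot in $Y$ with the same oriented complement is the image of $K$ under an orientation-preserving homeomorphism of $Y$.

\begin{conj}[Knot complement conjecture, {\cite[Conjecture 6.2]{Gordon}}]
A knot whose exterior is irreducible and is not a solid torus is determined by its complement.
\end{conj}

Gordon and Luecke \cite{GL} settled the case $Y=S^3$. Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS} later proved more: a knot in $S^3$ is trivial if one of its surgeries agrees, as an oriented manifold, with the same surgery on the unknot. Gainullin \cite[Theorem 8.2]{Gai} extended this to all $L$-spaces, and it is his theorem that we reprove here.

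\begin{mainthm}[Gainullin]
Let $K$ be a null-homologous knot in an $L$-space $Y$. If
$$
HF^+(Y_{p/q}(K))\cong HF^+(Y\# L(p,q)),
$$
then $K$ is the unknot. Consequently, every null-homologous knot in an $L$-space is determined by its complement.
\end{mainthm}

As in \cite{Gai}, $p$ and $q$ are non-zero coprime integers, and the lens space $L(p,q)$ is $p/q$-surgery on the unknot in $S^3$. The isomorphism is one of absolutely graded $\FF[U]$-modules, where $\FF$ is any field. It is not required to respect the splittings by Spin$^c$ structures.

This theorem is an input to the work of Lidman and Moore \cite{LM} and of Lee \cite{Lee} on cosmetic crossings. Lee also uses it to prove the knot complement conjecture for elliptic manifolds. For integral homology spheres, the statement about complements was obtained independently by Ravelomanana \cite{Rav}. The paper \cite{Gai} also contains bounds on surgery slopes and a result about $\Sigma(2,3,7)$. Those are separate theorems, which we do not treat.

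The proof in \cite{Gai} first extends the rational mapping cone formula to rational homology spheres. It then identifies the Euler characteristic of knot Floer homology with the Alexander polynomial, and adapts the structure theorem for knots with $L$-space surgeries. It finishes with two formulae for the Casson--Walker invariant. The short proof for $S^3$ in \cite[Corollary 1.3]{OSrat} also rests on the mapping cone formula.

We use none of these steps. Suppose $p/q>0$. We write $Z=Y_{p/q}(K)$ as integral surgery on a chain whose first component is $K$, with a framing $N$ as large as we like. The linking matrix $Q$ of the chain is positive definite, and the chain gives a cobordism $Z\to Y_N(K)\to Y$. The argument has three steps.
\begin{itemize}
\item Let $x$ record how far the partial surgeries along the chain are from being $L$-spaces. A rank inequality gives $x^TQx\leq 0$, so $x=0$ and $Y_N(K)$ is an $L$-space.
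\item The maps induced by the cobordism assemble into a graded surjection $HF^+(Z)\to HF^+(Y\#L(p,q))$. By hypothesis it is an isomorphism.
\item The inequality $y(y\pm1)\geq 0$ for integers $y$ shows that a summand of this surjection factors through the map $v_{g-1}$ of large surgery, where $g$ is the genus of $K$. So $v_{g-1}$ is an isomorphism, which is impossible if $g\geq1$.
\end{itemize}

Several of the ideas have precedents. The plan of moving the hypothesis to an integral slope is that of \cite{KMOS}, where it is carried out by an induction that follows the maps in exact triangles. The conclusion of the first step is known: it follows from the description of $L$-space slopes by Rasmussen and Rasmussen \cite{RR}, which uses bordered Floer homology. We prove it directly. Producing short characteristic vectors from vectors with entries $\pm1$ is a device from Greene's changemaker argument \cite{Greene} and its versions for rational slopes \cite{Gibbons,McCoy}. Lemma \ref{lemma-top} is standard. What is offered as new is the way a single chain makes these pieces into a complete proof.

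\section{Review of Heegaard Floer homology}
\label{sec:review}

In this section we state the results that we quote. All Floer groups have coefficients in $\FF$. Cobordism maps are defined up to sign, which will not matter.

Let $M$ be a rational homology sphere and put $h(M)=\dim\HFh(M)$. Then $h(M)\geq |H_1(M)|$, and $M$ is an \emph{$L$-space} if equality holds. Equivalently, $U$ is surjective on $HF^+(M)$. Equivalently again, each $HF^+(M,\fs)$ is a tower $\Ta=\FF[U,U^{-1}]/U\FF[U]$. The lowest degree of this tower is the correction term $d(M,\fs)$. Thus the graded module $HF^+$ of an $L$-space carries the same information as the list of its correction terms, counted with multiplicity. Orientation reversal and connected sum preserve $L$-spaces. Correction terms change sign under the first operation and add under the second \cite{OSprop,OSabs}.

Let $X$ be a cobordism between rational homology spheres. Each $\fx\in\Spc(X)$ induces a $U$-equivariant map $F_{X,\fx}$ on $HF^+$, of degree
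\begin{equation}
\tfrac14\bigl(c_1(\fx)^2-2\chi(X)-3\sigma(X)\bigr).
\label{eq-degree}
\end{equation}
If $X$ is cut in two along a rational homology sphere, then $F_{X,\fx}$ is the composite of the maps induced by the two pieces \cite[Theorems 3.4 and 7.1]{OStri}. If $X$ is negative definite and $b_1(X)=0$, then the corresponding map on $HF^\infty$ is an isomorphism \cite[Proposition 9.4 and the proof of Theorem 9.6]{OSabs}. If moreover the outgoing end of $X$ is an $L$-space, it follows that $F_{X,\fx}$ is surjective.

We need one exact triangle, and we use only the ranks of its terms.

\begin{theorem}[Ozsv\'ath--Szab\'o]
\label{theorem-triangle}
Let $J$ be a knot in a rational homology sphere $M$, with meridian $\mu$ and framing $\lambda$, and let $a\geq1$ be an integer. There is an exact triangle with terms $\HFh(M_\lambda(J))$, $\HFh(M_{\lambda+a\mu}(J))$ and $\HFh(M)^{\oplus a}$. In particular,
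$$
a\,h(M)\leq h(M_\lambda(J))+h(M_{\lambda+a\mu}(J)).
$$
\end{theorem}

This is \cite[Theorem 3.1]{OSint} for integral homology spheres. For the general case see \cite[Section 6]{OSrat} or the last section of \cite{HM}. The triangle is constructed $U$-equivariantly on $CF^+$, and the hat version is its restriction to the kernel of $U$.

Next we recall the correction terms of a linear plumbing. For positive integers $a_1,\dots,a_m$, let $Q$ be the $m\times m$ matrix with $Q_{ii}=a_i$, $Q_{i,i+1}=Q_{i+1,i}=-1$ and all other entries zero. Assume that $Q$ is positive definite. A vector $\kappa\in\ZZ^m$ is \emph{characteristic} if $\kappa_i\equiv a_i \pmod 2$ for all $i$. Its \emph{class} is $\kappa+2Q\ZZ^m$. We put $\|\kappa\|^2=\kappa^TQ^{-1}\kappa$, and call $\kappa$ \emph{short} if it minimises this quantity in its class.

\begin{theorem}[{\cite[Corollary 1.5]{OSplumb}}]
\label{theorem-lens}
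Suppose that $a_i\geq2$ for $i\geq3$, and let $L$ be the boundary of the linear plumbing with weights $a_1,\dots,a_m$. Let $S$ consist of one short vector from each class. Then the correction terms of $L$, with multiplicity, are the numbers $\frac14(\|\kappa\|^2-m)$ for $\kappa\in S$.
\end{theorem}

Here we have applied the cited result to $-L$. Its plumbing graph is negative definite, and only the second vertex can be bad in the sense of \cite{OSplumb}.

Finally, let $K$ be a null-homologous knot in a rational homology sphere $Y$. For $\fs\in\Spc(Y)$, let $C_\fs=CFK^\infty(Y,K,\fs)$. This complex is filtered by pairs $(i,j)$, and its associated graded piece at $(i,j)$ has homology $\HFK(Y,K,\fs,j-i)$. Let
$$
v_{k,\fs}\colon H_*\bigl(C_\fs\{i\geq0\text{ or }j\geq k\}\bigr)\longrightarrow H_*\bigl(C_\fs\{i\geq0\}\bigr)=HF^+(Y,\fs)
$$
be the map induced by projection. Let $X_N\colon Y_N(K)\to Y$ be the trace of $N$-surgery, turned around and with its orientation reversed. Let $\widehat F\subset X_N$ be a Seifert surface capped off in the 2--handle.

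\begin{theorem}[Large surgery, \cite{OSknot,Ras}; see {\cite[Theorem 2.3]{OSint} and \cite[Theorem 4.1]{OSrat}}]
\label{theorem-large}
Fix $k\geq0$ and let $N$ be sufficiently large. If $\fx\in\Spc(X_N)$ restricts to $\fs$ on $Y$ and $\langle c_1(\fx),[\widehat F]\rangle=2k-N$, then $F_{X_N,\fx}$ is an isomorphism followed by $v_{k,\fs}$.
\end{theorem}

\begin{theorem}[Genus detection, \cite{OSgenus,Ni}; see {\cite[Theorem 2.2]{NiWu}}]
\label{theorem-genus}
The genus of $K$ is the largest $j$ such that $\HFK(Y,K,\fs,j)\neq0$ for some $\fs$.
\end{theorem}

We use this in the following form.

\begin{lemma}
\label{lemma-top}
If $K$ has genus $g\geq1$, then $v_{g-1,\fs}$ fails to be an isomorphism for some $\fs$.
\end{lemma}

\begin{proof}
The kernel of the projection is the finite-dimensional complex $C_\fs\{i<0\text{ and }j\geq g-1\}$. In this region $j-i>g$ except at $(-1,g-1)$. By Theorem \ref{theorem-genus}, the homology of the kernel is therefore $\HFK(Y,K,\fs,g)$, and this is non-zero for some $\fs$.
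\end{proof}

\section{Surgery on a chain}
\label{sec:chain}

In this section and the next, $K$ is a null-homologous knot in an $L$-space $Y$. We assume $p,q>0$, write $Z=Y_{p/q}(K)$, and fix an integer $N\geq p/q$.

A \emph{chain} on $K$ is a link $K_1\cup\dots\cup K_m$ in which $K_1=K$ and each $K_{i+1}$ is a small meridian of $K_i$. All its components are null-homologous. If they have framings $a_1,\dots,a_m$, then for suitable orientations the linking matrix is the matrix $Q$ of Section \ref{sec:review}.

\begin{lemma}
\label{lemma-chain}
There are positive integers $a_1=N,a_2,\dots,a_m$, with $a_i\geq2$ for $i\geq3$, such that:
\begin{enumerate}
\item surgery on the chain with these framings gives $Z$, and the same surgery with $K$ replaced by the unknot in $S^3$ gives $L(p,q)$;
\item $Q$ is the Gram matrix of linearly independent vectors $u_1,\dots,u_m$ in some $\ZZ^n$, and every entry of $u_1$ is $0$ or $1$.
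\end{enumerate}
In particular, $Q$ is positive definite.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=\lceil p/q\rceil$, take the continued fraction
$$
p/q=a_1-1/(a_2-1/(\cdots-1/a_m)),\qquad a_i\geq2\text{ for }i\geq2.
$$
Then (1) follows by slam-dunk moves. Choose intervals of integers $I_1,\dots,I_m$, where $I_i$ has $a_i$ elements and $I_{i+1}$ begins with the last element of $I_i$. Let $u_i$ be $(-1)^{i-1}$ times the indicator vector of $I_i$. These vectors have Gram matrix $Q$. They are independent because the last elements of the intervals strictly increase.

To pass from $N$ to $N+1$, blow up the clasp between the first two components, and add a new coordinate vector $e$. The framings and the vectors become
$$
(a_1+1,\ 1,\ a_2+1,\ a_3,\dots,a_m)\quad\text{and}\quad(u_1+e,\ -e,\ u_2+e,\ u_3,\dots,u_m).
$$
If $m=1$, keep only the first two terms of each list. The surgered manifold is unchanged, and the other properties are preserved.
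\end{proof}

Fix such a chain from now on.

\begin{prop}
\label{prop-Lspace}
If $Z$ is an $L$-space, then so is $Y_N(K)$.
\end{prop}

\begin{proof}
Let $M_i$ be the result of surgery on the first $i$ components, so that $M_0=Y$, $M_1=Y_N(K)$ and $M_m=Z$. We may assume $m\geq2$. We have $|H_1(M_i)|=|H_1(Y)|\,D_i$, where $D_i>0$ is the $i$th leading minor of $Q$ and $D_0=1$.

Let $1\leq i\leq m-1$, and regard $K_{i+1}$ as a knot in $M_i$. Surgery on it with framing $a_{i+1}$ gives $M_{i+1}$. Surgery with framing $0$ cancels $K_i$ and gives $M_{i-1}$. Theorem \ref{theorem-triangle} and the expansion of a determinant give, respectively,
$$
a_{i+1}h(M_i)\leq h(M_{i-1})+h(M_{i+1})\quad\text{and}\quad a_{i+1}D_i=D_{i-1}+D_{i+1}.
$$
So the non-negative numbers $\varepsilon_i=h(M_i)-|H_1(M_i)|$ satisfy $a_{i+1}\varepsilon_i\leq\varepsilon_{i-1}+\varepsilon_{i+1}$. By assumption $\varepsilon_0=\varepsilon_m=0$. For the vector $x=(\varepsilon_0,\dots,\varepsilon_{m-1})$ we obtain
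$$
x^TQx=\sum_{i=1}^{m-1}\varepsilon_i\,(a_{i+1}\varepsilon_i-\varepsilon_{i-1}-\varepsilon_{i+1})\leq0.
$$
Since $Q$ is positive definite, $x=0$. In particular, $\varepsilon_1=0$.
\end{proof}

\section{Correction terms}
\label{sec:corr}

Let $X\colon Z\to Y$ be the trace of surgery on the chain, turned around and with its orientation reversed. It consists of a cobordism $Z\to Y_N(K)$ followed by $X_N$.

The components of the chain are null-homologous. So $H_1(Y)\to H_1(X)$ is an isomorphism, and their capped-off Seifert surfaces form a basis of $H_2(X)$, which we take to begin with $[\widehat F]$. The intersection form in this basis is $-Q$. Restriction to $Y$ and evaluation on the basis identify $H^2(X)$ with $H^2(Y)\oplus\ZZ^m$. By the exact sequence of the pair $(X,Z)$, the restriction $H^2(X)\to H^2(Z)$ is onto, with kernel $0\oplus Q\ZZ^m$.

Hence a Spin$^c$ structure on $X$ is a pair $(\fs,\kappa)$. Here $\fs$ is its restriction to $Y$, and the characteristic vector $\kappa$ lists the values of its first Chern class on the basis. Its restriction $\ft(\fs,\kappa)$ to $Z$ depends only on $\fs$ and the class of $\kappa$, and each Spin$^c$ structure on $Z$ comes from exactly one $\fs$ and one class. We write
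$$
F_{\fs,\kappa}\colon HF^+(Z,\ft(\fs,\kappa))\longrightarrow HF^+(Y,\fs)
$$
for the induced map. It is surjective, because $X$ is negative definite, $b_1(X)=0$ and $Y$ is an $L$-space. Since $\chi(X)=m$ and $\sigma(X)=-m$, formula \eqref{eq-degree} shows that it lowers degree by $\frac14(\|\kappa\|^2-m)$.

\begin{prop}
\label{prop-iso}
If $HF^+(Z)\cong HF^+(Y\#L(p,q))$, then $F_{\fs,\kappa}$ is an isomorphism for every $\fs$ and every short $\kappa$.
\end{prop}

\begin{proof}
Let $S$ consist of one short vector from each class, including the given one. Write $[r]$ for a shift of degrees up by $r$. The direct sum of the maps $F_{\fs,\kappa}$ is a degree-preserving surjection
$$
HF^+(Z)\longrightarrow\bigoplus_{\fs\in\Spc(Y)}\ \bigoplus_{\kappa\in S}HF^+(Y,\fs)\bigl[\tfrac14(\|\kappa\|^2-m)\bigr].
$$
By Theorem \ref{theorem-lens} and the additivity of correction terms, the target is isomorphic to $HF^+(Y\#L(p,q))$. So source and target have the same finite dimension in each degree. The surjection is therefore an isomorphism, and so is each of its summands.
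\end{proof}

It remains to find a short vector to which Theorem \ref{theorem-large} applies.

\begin{lemma}
\label{lemma-short}
For each integer $k$ with $0\leq k\leq N$, there is a short characteristic vector $\kappa$ with $\kappa_1=2k-N$.
\end{lemma}

\begin{proof}
Exactly $N$ entries of $u_1$ equal $1$, and the others vanish. So we can choose $\eta\in\{\pm1\}^n$ with $\eta\cdot u_1=2k-N$. Put $\kappa_i=\eta\cdot u_i$. This vector is characteristic, since $\eta\cdot u_i\equiv u_i\cdot u_i\pmod 2$. Given $x\in\ZZ^m$, let $y=\sum_i x_iu_i\in\ZZ^n$. Then
$$
\|\kappa+2Qx\|^2-\|\kappa\|^2=4\,(\kappa\cdot x+x^TQx)=4\sum_{j=1}^n y_j(y_j+\eta_j)\geq0,
$$
so $\kappa$ is short.
\end{proof}

\section{Knots determined by their complements}
\label{sec:main}

We can now put the pieces together.

\begin{theorem}[Gainullin]
\label{theorem-main}
Let $K$ be a null-homologous knot in an $L$-space $Y$. If
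$$
HF^+(Y_{p/q}(K))\cong HF^+(Y\# L(p,q)),
$$
then $K$ is the unknot. Consequently, every null-homologous knot in an $L$-space is determined by its complement.
\end{theorem}

\begin{proof}
The hypothesis says that $Z=Y_{p/q}(K)$ is an $L$-space with the same list of correction terms as $Y\#L(p,q)$. This condition is preserved if we reverse the orientation of $Y$ and negate the slope. So we may assume $p,q>0$.

Suppose that $K$ has genus $g\geq1$, and put $k=g-1$. Choose $N\geq\max\{p/q,k\}$ large enough for Theorem \ref{theorem-large}. Take the chain of Lemma \ref{lemma-chain} and the short vector $\kappa$ of Lemma \ref{lemma-short}. For each $\fs\in\Spc(Y)$, cutting $X$ along $Y_N(K)$ factors $F_{\fs,\kappa}$ as
$$
HF^+(Z,\ft(\fs,\kappa))\xrightarrow{\ f\ }HF^+\bigl(Y_N(K),\fx|_{Y_N(K)}\bigr)\xrightarrow{\ F_{X_N,\fx}\ }HF^+(Y,\fs),
$$
where $\fx$ is the restriction of $(\fs,\kappa)$ to $X_N$.

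By Proposition \ref{prop-Lspace}, all three modules are towers. By Proposition \ref{prop-iso}, the composite is an isomorphism, so $f$ is injective. Every proper submodule of $\Ta$ is finite-dimensional, so $f$ is also surjective. Hence $F_{X_N,\fx}$ is an isomorphism. Since $\langle c_1(\fx),[\widehat F]\rangle=\kappa_1=2k-N$, Theorem \ref{theorem-large} shows that $v_{g-1,\fs}$ is an isomorphism. This holds for every $\fs$, contradicting Lemma \ref{lemma-top}. Thus $K$ bounds a disc.

For the last statement, let $K'\subset Y$ have the same oriented complement as a null-homologous knot $K$. By \cite{Edwards}, there is an orientation-preserving homeomorphism $\varphi$ from the exterior of $K'$ to that of $K$. If $\varphi$ takes meridian to meridian, it extends to a homeomorphism $(Y,K')\to(Y,K)$.

Otherwise $\varphi$ takes the meridian of $K'$ to a slope $p/q$ with $q\neq0$, and $Y_{p/q}(K)\cong Y$ as oriented manifolds. Since $H_1(Y_{p/q}(K))\cong H_1(Y)\oplus\ZZ/p$, we have $p=\pm1$. So $L(p,q)=S^3$, and $K$ is the unknot by the first part. A suitable power of the twist along a spanning disc of $K$ takes the slope $\pm1/q$ to the meridian. Composing $\varphi$ with it returns us to the previous case.
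\end{proof}

\end{document}
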